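\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\ee}{\mathbf e}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Quadratic functions on infinite torsion groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deloup and Massuyeau gave an isomorphism criterion for quadratic functions on torsion abelian groups whose radical is a direct summand of finite index. We study the problem without this finiteness condition. We show that orthogonal sums, of any cardinality, of a radical and of finite nondegenerate quadratic functions are classified by the radical and by numerical invariants: ranks, one order for each prime, and limits of Gauss sums. This covers every quadratic function on a countable torsion group whose adjoint map has pure kernel and pure image. We then extend the Deloup--Massuyeau criterion to all quadratic functions on countable torsion groups. Finally, we show that without purity the isomorphism problem is Borel complete, so that no numerical classification exists, and that the criterion fails for a group of the cardinality of the continuum.
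\end{abstract}
\maketitle

Let $G$ be a torsion abelian group and let $q:G\to\Q/\Z$ be a quadratic function, so that $b(x,y)=q(x+y)-q(x)-q(y)$ is bilinear. Two homomorphisms measure how far $q$ is from a nondegenerate quadratic form: the homogeneity defect $d(x)=q(x)-q(-x)$, and the restriction $r$ of $q$ to the radical $R$ of $b$. On finite groups, nondegenerate pairings and forms were classified by Burger \cite{Bu}, Wall \cite{Wa}, Kawauchi--Kojima \cite{KK} and Nikulin \cite{Ni}. Deloup and Massuyeau proved that a nondegenerate quadratic function on a finite group is determined by the isomorphism class of $(b,d)$ and one Gauss sum \cite[Theorem 4.1]{DM}. Adding $r$ to the data, they extended this to torsion groups satisfying their \emph{finiteness condition}: $G/R$ is finite and $R$ is a direct summand \cite[Corollary 4.6]{DM}. Deloup later treated pointed quadratic functions on finite groups by means of Gauss sums \cite[Chapter 3]{De}.

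In all these results $G/R$ is finite. When it is infinite, the closest work known to us is the theory of forms on vector spaces of countable dimension \cite{Ka} \cite{Gr}, which bears on groups of prime exponent. This paper deals with general torsion groups.

\medskip
Our first result is a classification in the manner of Ulm's theorem (\S\ref{sec:system}, Theorem \ref{th:main}). It applies to any orthogonal sum of $R$ and of finite nondegenerate groups. When $G/R$ is countable, this hypothesis says that the adjoint of $b$ has pure kernel and pure image; when $G/R$ is finite, it is the finiteness condition. No isomorphism of pairings is assumed: apart from $(R,r)$, the invariants are numbers. The main ones are Gauss sums in several variables, which we define on infinite groups as infinite products (\S\ref{sec:gauss}). The system is redundant, and we do not extract a minimal one. Counting embeddings by Gauss sums is an idea that goes back to Minkowski and to \cite{Bu}, and we use the back-and-forth method as in \cite{KM}. The new difficulty is that orthogonal summands cannot be cancelled, so that each finite summand must be embedded with infinitely many invariants of its complement prescribed.

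\medskip
The second result removes both halves of the finiteness condition from the criterion of \cite{DM} (\S\ref{sec:criterion}, Theorem \ref{th:criterion}). It holds for every quadratic function on a countable torsion group. The homomorphisms $d$ and $r$ are replaced by the restriction of $q$ to the orthogonal of the $2$-torsion $G[2]$. The Gauss sum survives entirely, partly or not at all, according to the behaviour of $q$ at infinity.

\medskip
One would like numerical invariants in the generality of the second result. Our third result is that there are none: isomorphism is Borel complete, even for nondegenerate homogeneous functions on one countable group of bounded exponent (\S\ref{sec:limits}, Theorem \ref{th:borel}). We also show that the countability assumptions cannot be dropped (Proposition \ref{prop:continuum}).

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

A \emph{quadratic group} is a torsion abelian group $G$ with a quadratic function $q$. Its subgroups carry the restricted function, and \emph{embeddings} and \emph{isomorphisms} of quadratic groups preserve $q$. We keep the notation $b,d,R,r$, with primes or subscripts when needed. Put $G^*=\Hom(G,\Q/\Z)$, $G[n]=\{x:nx=0\}$ and $\ee(z)=\exp(2\pi iz)$. We write $\widehat b:G\to G^*$ for the adjoint of $b$ and $\perp$ for orthogonal sums. We have
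\begin{equation}\label{eq:basic}
2q(x)=b(x,x)+d(x),\qquad q(nx)=nq(x)+\tbinom n2b(x,x).
\end{equation}
In particular $q(2x)=2b(x,x)+d(x)$, and $2nq$ vanishes on $G[n]$. For a finite abelian group $P$, the hyperbolic group $H(P)$ is $P\oplus P^*$ with $q(x,\varphi)=\varphi(x)$.

A \emph{block} of $G$ is a finite subgroup $A$ on which $b$ is nondegenerate; then $G=A\perp A^\perp$, and $A^\perp$ has radical $R$. A block is \emph{elementary} if its group is $\Z/p^k$ or $(\Z/p^k)^2$ with $p$ prime. There are finitely many isomorphism types of elementary blocks of each exponent.

\begin{definition}
$G$ is \emph{decomposable} if it is the orthogonal sum of $R$ and a family of blocks. It is \emph{pure} if the kernel and the image of $\widehat b$ are pure subgroups of $G$ and $G^*$. Since $nG^*$ is the annihilator of $G[n]$, this means that
\[
R\cap nG=nR\quad\text{and}\quad G[n]^\perp=nG+R\qquad\text{for all }n\ge1.
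\]
\end{definition}

Every quadratic group is the orthogonal sum of its primary components, and isomorphisms respect this decomposition. Until the end of \S\ref{sec:system}, \emph{all groups are $p$-groups} for a fixed prime $p$, which may be $2$.

\begin{lemma}\label{lem:pure}
A decomposable group is pure. If $G$ is pure, then so is $A^\perp$ for every block $A$, and every finite subset of $G$ lies in $B+R$ for some finite orthogonal sum $B$ of elementary blocks. If moreover $G/R$ is countable, then $G$ is decomposable, with elementary blocks.
\end{lemma}

\begin{proof}
The two identities defining purity hold in $R$ and in any block. They hold in an orthogonal sum if and only if they hold in each summand. This gives the first two assertions.

Let $G$ be pure and let $x$ have order $p^j>1$ modulo $R$. Put $z=p^{j-1}x$, and take $k$ minimal such that $b(z,y')\ne0$ for some $y'\in G[p^k]$. Then $z\equiv p^{k-1}y$ modulo $R$ for some $y$. As $p^ky\in R$ and $R$ is pure, we may assume $p^ky=0$. The value $b(y,y')$ has order $p^k$. If $b(y,y)$ has order $p^k$, put $A=\langle y\rangle$. Otherwise $p^k$ times the Gram matrix of $y,y'$ is invertible modulo $p$, and we put $A=\langle y,y'\rangle$. In both cases $A$ is an elementary block, and the component of $x$ in $A^\perp$ has order less than $p^j$ modulo $R$. We conclude by induction on $j$, treating the elements of a finite or countable set one after another.
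\end{proof}

For blocks $A,B$, write $A\le B$ if $A\subset B+R$. In that case $B\cap A^\perp$ is a block and
\begin{equation}\label{eq:order}
B+R=A\perp(B\cap A^\perp)\perp R.
\end{equation}
If $G$ is pure, this preorder is directed; the words ``large block'' refer to it.

For decomposable $G$, let $\rho_k(G)$ be the number, finite or not, of cyclic summands of order $p^k$ in $G/R$. Let $o(G)$ be the order of $d$ in $G^*/\widehat b(G)$, a power of $p$ or $\infty$. For any block $A$ we have $o(A^\perp)=o(G)$, so $d$ has order at least $o(G)$ on $A^\perp$.

\section{Gauss sums on infinite groups}\label{sec:gauss}

\subsection{Tests}
A \emph{test} $t$ consists of integers $k_i\ge1$, $a_i$ and $c_{ij}$, with $i,j$ in a finite set. Its \emph{level} is $\max k_i$. It assigns to $G$ the quadratic function
\[
q_t(x)=\sum_ia_iq(x_i)+\sum_{i,j}c_{ij}b(x_i,x_j)\qquad\text{on}\qquad G_t=\prod_iG[p^{k_i}].
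\]
For finite $G$, put $\mu_t(G)=|G_t|^{-1}\sum_{x\in G_t}\ee(q_t(x))$. For a finite nondegenerate $B$, put $\gamma_t(B)=\mu_t(B)/|\mu_t(B)|$, or $\gamma_t(B)=0$ if $\mu_t(B)=0$. Both numbers are multiplicative under orthogonal sums. Juxtaposing the variables of two tests gives a test $st$ with $\gamma_{st}=\gamma_s\gamma_t$.

\begin{lemma}\label{lem:finite}
Let $B$ be finite and nondegenerate, and let $t$ have level at most $n$.
\begin{enumerate}
\item If $p^mB_t=0$, then $\gamma_t(B)=0$ or $\gamma_t(B)^{8p^m}=1$.
\item $\mu_t(B)=c\,\gamma_t(B)$, where $c>0$ depends only on $t$ and on $\rho_1(B),\dots,\rho_{2n}(B)$.
\item $\gamma_t(H(P))=1$ for every finite $P$.
\item For each $k$ there is a test $s$, independent of $B$ and with all $a_i=0$, such that $\gamma_s(B)=(-1)^{\rho_k(B)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the radical of $q_t$. Expanding $|\mu_t(B)|^2$ shows that it equals $[B_t:N]^{-1}$ if $q_t(N)=0$, and $0$ otherwise. In the first case $q_t$ is a nondegenerate function on $B_t/N$. Its pairing has a homogeneous refinement $Q$, whose normalized Gauss sum is an eighth root of unity (\cite{Wa}, \cite[Appendix 4]{MH}). We have $q_t(x)=Q(x+\alpha)-Q(\alpha)$ for some $\alpha$, and $2p^mQ(\alpha)=0$. This proves (1).

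The pairing of $q_t$ is $\sum m_{ij}b(x_i,y_j)$, with integers $m_{ij}$ depending only on $t$. So $N$ is defined by the conditions $\sum_im_{ij}x_i\in p^{k_j}B$, which involve only the group structure. The index $[B_t:N]$ is thus a product over the cyclic summands of $B$, and those of order at least $p^{2n}$ contribute $1$. This proves (2). On $H(P)$, the function $q_t$ is a bilinear pairing between $P_t$ and $(P^*)_t$, so $\mu_t>0$. This proves (3).

For (4), take $\theta\in\F_{p^2}\setminus\F_p$ and lift its trace and norm to integers $c,c'$. Let $s$ be the test $p^{k-1}(b(x,x)+cb(x,y)+c'b(y,y))$ on $B[p^k]^2$. It is zero on elementary blocks of exponent other than $p^k$. On an elementary block $B$ of exponent $p^k$, it is $1/p$ times the value at $x+\theta y$ of a nondegenerate hermitian form on $(B/pB)\otimes\F_{p^2}$. Such a form has an orthonormal basis, and $\sum_{z\in\F_{p^2}}\ee(z^{p+1}/p)=-p$.
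\end{proof}

\subsection{Passing to the limit}
Let $G$ be pure. A test $t$ is \emph{admissible} if $q_t$ vanishes on $R_t$; this depends only on $(R,r)$. For such $t$ and a block $B$, the number $\gamma_t(B)$ depends only on $B+R$. Hence \eqref{eq:order} gives
\begin{equation}\label{eq:mult}
\gamma_t(B)=\gamma_t(A)\,\gamma_t(B\cap A^\perp)\qquad\text{if }A\le B.
\end{equation}
We say that $t$ is \emph{trivial} on a subgroup if $\gamma_t(B)=1$ for every block $B$ of that subgroup.

\begin{definition}\label{def:gamma}
Let $t$ be admissible, and let $\kappa$ be the least cardinality of a subset $S\subset G$ such that $t$ is trivial on $S^\perp$. If $\kappa$ is finite, we say that $t$ \emph{converges} on $G$. By \eqref{eq:mult}, $\gamma_t(B)$ is then the same for all large blocks $B$, and we call this number $\gamma_t(G)$. If $\kappa$ is infinite, we put $\gamma_t(G)=\kappa$.
\end{definition}

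Thus $\gamma_t(G)$ is a root of unity, zero, or an infinite cardinal. If $G/R$ is countable, the only cardinal that occurs is $\aleph_0$. If $G=A\perp T$ with $A$ a block, then $t$ converges on $T$ if and only if it converges on $G$. In that case
\begin{equation}\label{eq:compl}
\gamma_t(T)=\gamma_t(B\cap T)\qquad\text{whenever $B\ge A$ and $t$ is trivial on }B^\perp,
\end{equation}
because $B^\perp$ is the orthogonal of $B\cap T$ in $T$.

\begin{example}
Let $G_\pm$ be the orthogonal sum of $(\Z/2,\pm x^2/4)$ and countably many copies of $H(\Z/2)$. The ordinary Gauss sum does not converge on $G_\pm$. Its square converges to $\pm i$, so $G_+$ and $G_-$ are not isomorphic.
\end{example}

\subsection{Linear tests}
The \emph{linear test} $(k,a,\varepsilon)$ is the test
\[
x\longmapsto a\,d(x)+\varepsilon\,2^{k-1}b(x,x)\qquad\text{on }G[p^k],
\]
where $a\in\Z$, $\varepsilon\in\{0,1\}$, and $\varepsilon=0$ if $p$ is odd. Only $a$ modulo $p^k$ matters, so there are finitely many of each level. A linear test $\ell$ is additive in $x$. Hence, on a pure group $G$, it vanishes identically if and only if it is admissible and $\gamma_\ell(G)=1$.

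Write $X\preceq T$ if every linear test that vanishes identically on $T$ does so on $X$. The class of all $X\preceq T$ is closed under subgroups and orthogonal sums.

\begin{lemma}\label{lem:nonzero}
Let $T$ be pure and let $X\preceq T$ be finite and nondegenerate. If $\gamma_t(T)$ is a root of unity, then $\gamma_t(X)\neq0$.
\end{lemma}

\begin{proof}
In the finite group of all quadratic functions on $X$, let $\Lambda$ be the subgroup generated by the functions $q_T\circ f$, for $f\in\Hom(X,T)$, and $x\mapsto\beta(x,x)$, for $\beta$ bilinear. We claim that $q_X\in\Lambda$. It suffices to show that a character $\theta$ which kills $\Lambda$ also kills $q_X$.

Let $(x_i)$ be a basis of $X$, with orders $p^{k_i}$. A quadratic function $Q$ is determined by the values $Q(x_i)$ and $b_Q(x_i,x_j)$. Therefore
\[
\theta(Q)=\sum_ia_iQ(x_i)+\sum_{i\le j}c_{ij}b_Q(x_i,x_j)
\]
for some integers $a_i,c_{ij}$. Evaluating on products of two coordinates shows that $p^{\min(k_i,k_j)}$ divides $c_{ij}$ for $i<j$, and that $p^{k_i}$ divides $a_i+2c_{ii}$. So
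\[
\theta(Q)=\sum_i\bigl((a_i+2c_{ii})Q(x_i)-c_{ii}d_Q(x_i)\bigr).
\]
By \eqref{eq:basic}, the $i$-th term is a linear test of level $k_i$ evaluated at $x_i$. Taking $Q=q_T\circ f$ with $f(x_j)=0$ for $j\ne i$, we see that this test vanishes on $T$, and hence on $X$. The claim follows.

Write $q_X(x)=\sum_{j=1}^sq_T(f_jx)+\beta(x,x)$. The images of the $f_j$ lie in $B\perp R_0$, for a large block $B$ of $T$ and a finite subgroup $R_0$ of its radical. The map $x\mapsto(f_1x,\dots,f_sx,x,\beta(x,-))$ embeds $X$ as an orthogonal summand in $(B\perp R_0)^s\perp H(X)$. On this group $\mu_t\ne0$, so $\mu_t(X)\ne0$.
\end{proof}

The next lemma is our substitute for cancellation. Given $T$ and $h\ge1$, all large integers $m$ satisfy:
\begin{equation}\label{eq:m}
m\ge2h,\quad\text{and for $0\le j<h$, if $p^jd$ vanishes on $T[p^{m-1}]$ then $p^jd_T=0$.}
\end{equation}

\begin{lemma}\label{lem:exchange}
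Assume \eqref{eq:m}. Let $A_1\perp X=A_2\perp Y$ be two decompositions of a finite nondegenerate group, with $p^hA_1=p^hA_2=0$ and $X,Y\preceq T$. Then $X\perp C_1\simeq Y\perp C_2$ for some finite nondegenerate $C_1,C_2\preceq T$ killed by $p^m$.
\end{lemma}

\begin{proof}
Write $Y=Y_0\perp Y_1$, where $p^mY_0=0$ and all cyclic summands of $Y_1$ have order at least $p^m$. Since $Y_1[p^h]\subset p^hY_1$, the pairing vanishes on the projection of $A_1$ to $Y_1$. So the projection of $A_1$ to $A_2\perp Y_0$ preserves $b$. Its image is a block $A_0$, and we write $A_2\perp Y_0=A_0\perp X_0$.

Now $A_1$ is the graph of a homomorphism $u:A_0\to Y_1$. Hence $X=X_0\perp X_1$, where $X_1$ is the graph of the homomorphism $w:Y_1\to A_0$ defined by $b(wy,a)=-b(y,ua)$. Thus $X_1\simeq(Y_1,q+\delta)$ with $\delta=q\circ w$.

The function $\delta$ descends to $P=Y_1/p^mY_1$, which is free over $\Z/p^m$. Let $C$ be $P\oplus P^*$ with the nondegenerate function $(x,\varphi)\mapsto\delta(x)+\varphi(x)$. We claim that $C\preceq T$. The defect $d_\delta$ is killed by $p^h$. Since $X_1,Y_1\preceq T$, it is also killed by every integer that kills $d_T$. By \eqref{eq:m}, there is $z\in T[p^{m-1}]$ such that the order of $d(z)$ is at least that of $d_\delta$. If $p=2$, then $2^{k-1}b(c,c)=0$ for all $c\in C[2^k]$: for $k\ge m$ because $m>h$, and for $k<m$ because $c\in2C$. So if a linear test $(k,a,\varepsilon)$ does not vanish on $C$, then $ap^id_\delta\ne0$, where $i=\max(m-k,0)$. The same test then takes the value $ap^id(z)\ne0$ at $p^iz\in T[p^{k-1}]$. This proves the claim.

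The map $y\mapsto(y,[y],0)$ embeds $(Y_1,q+\delta)$ in $Y_1\perp C$. Hence $Y_1\perp C\simeq X_1\perp C'$, where $C'\preceq T$ and $C'$ has the same underlying group as $C$. Take $C_1=Y_0\perp C'$ and $C_2=X_0\perp C$.
\end{proof}

\section{A complete system of numerical invariants}\label{sec:system}

We can now state the main theorem. For a general torsion group, it is to be applied to each primary component.

\begin{theorem}\label{th:main}
Two decomposable quadratic $p$-groups $G$ and $G'$, of any cardinality, are isomorphic if and only if
\begin{enumerate}
\item $(R,r)\simeq(R',r')$;
\item $\rho_k(G)=\rho_k(G')$ for all $k\ge1$;
\item $o(G)=o(G')$;
\item $\gamma_t(G)=\gamma_t(G')$ for every admissible test $t$.
\end{enumerate}
In that case every isomorphism $(R,r)\to(R',r')$ extends to an isomorphism $G\to G'$. In particular, these invariants classify the pure quadratic functions on countable $p$-groups.
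\end{theorem}

The conditions are clearly necessary. Write $G\sim G'$ if $G$ and $G'$ are pure, are countable modulo their radicals, and satisfy (1)--(4). Sufficiency rests on the following lemma.

\begin{lemma}[Extension Lemma]\label{lem:extension}
If $G\sim G'$, then every large block $A$ of $G$ has an embedding $f:A\to G'$ such that $A^\perp\sim f(A)^\perp$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main} from Lemma \ref{lem:extension}]
Suppose first that $G/R$ and $G'/R'$ are countable, and enumerate them. Apply the lemma alternately in the two directions, each time to the complements left by the previous step. Take the block large enough to contain, modulo the radical, the remaining component of the next element. We obtain decompositions $G=R\perp A_1\perp A_2\perp\cdots$ and $G'=R'\perp A'_1\perp A'_2\perp\cdots$ with $A_i\simeq A_i'$. This proves the theorem in the countable case.

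In general, $G$ is the orthogonal sum of $R$ and of $\kappa_j$ copies of $D_j$, where $D_j$ runs through the countably many types of elementary blocks. Let $E_0$ be the sum of $\min(\kappa_j,\aleph_0)$ copies of each $D_j$. For an infinite cardinal $\nu$, let $E_\nu$ be the sum of $\aleph_0$ copies of each $D_j$ with $\kappa_j>\nu$. Every uncountable cardinal $\kappa$ is the sum of the successors $\nu^+$ for $\aleph_0\le\nu<\kappa$. So $G$ is the orthogonal sum of $R$, of $E_0$, and of $\nu^+$ copies of each nonzero $E_\nu$. Put $G_0=R\perp E_0$ and $G_\nu=R\perp E_\nu$. We show that the invariants of $G$ determine theirs.

Convergence of a test means that it is trivial after finitely many summands are removed. Likewise $ad\in\widehat b(G)$ means that $ad$ vanishes after finitely many summands are removed. Both conditions, and the value of a convergent test, are the same for $G$ and $G_0$. Also $\rho_k(G_0)=\min(\rho_k(G),\aleph_0)$.

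Next, $t$ is trivial on $G_\nu$ if and only if it is trivial on $S^\perp$ for some $S\subset G$ with $|S|\le\nu$. Indeed, every such $S^\perp$ contains a copy of $G_\nu$; and if $S$ is the union of the summands with $\kappa_j\le\nu$, every block of $S^\perp$ embeds in $G_\nu$. In $G_\nu$, the orthogonal of any finite set contains a copy of $G_\nu$. Hence $\gamma_t(G_\nu)=\aleph_0$ if $\gamma_t(G)$ is a cardinal greater than $\nu$, and $\gamma_t(G_\nu)=1$ otherwise. For the same reason $o(G_\nu)$ is the order of $d$ on $G_\nu$, which the linear tests determine. Finally, $\rho_k(G_\nu)$ is $\aleph_0$ if $\rho_k(G)>\nu$, and $0$ otherwise.

By the countable case, a given isomorphism of radicals extends to isomorphisms $G_0\to G_0'$ and $G_\nu\to G'_\nu$. Using these on $E_0$ and on each copy of $E_\nu$, we get a homomorphism $G\to G'$ which preserves $q$. It is bijective on the radicals and modulo the radicals, hence bijective.
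\end{proof}

We prove the Extension Lemma after two lemmas which match finitely many tests at a time.

\begin{lemma}\label{lem:match}
Let $G\sim G'$, let $\cS$ be a finite set of admissible tests and let $n\ge1$. There are arbitrarily large blocks $B\subset G$ and $B'\subset G'$ with $\gamma_t(B)=\gamma_t(B')$ for $t\in\cS$, and $\rho_k(B)=\rho_k(B')$ for $k\le n$.
\end{lemma}

\begin{proof}
Add to $\cS$ the tests of Lemma \ref{lem:finite}(4) for $k\le n$. Choose $N$ such that all nonzero values of the $\gamma_t$, $t\in\cS$, on blocks are $N$-th roots of unity. Then $\gamma_t$ is nonzero on all blocks of $G$ if and only if $\gamma_{t^N}(G)=1$. So if $\gamma_t$ is zero on some block of $G$ or $G'$, it is zero on all large blocks of both. We discard these tests.

Now $\Gamma(B)=(\gamma_t(B))_{t\in\cS}$ lies in the finite group $\Omega$ of $\cS$-tuples of $N$-th roots of unity. The set $\{\Gamma(C):C\text{ a block of }B^\perp\}$ decreases as $B$ grows, so it equals a fixed set $\Delta$ for large $B$. This set is a subgroup, since a second block $C$ can be chosen orthogonal to a first one. Define $\Delta'$ in the same way from $G'$.

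Composed with $\Gamma$, a character of $\Omega$ is $\gamma_s$ for a product $s$ of tests in $\cS$. The character kills $\Delta$ if and only if $s$ converges on $G$, and then its value at $\Gamma(B)$ is $\gamma_s(G)$ for large $B$. Since $G\sim G'$, we get $\Delta=\Delta'$, and $\Gamma(B')\in\Gamma(B)\Delta$ for all large $B,B'$. Enlarging $B$, we may assume $\Gamma(B)=\Gamma(B')$.

Let $k\le n$. If $\rho_k(G)$ is finite, then $\rho_k(B)=\rho_k(B')$ because the blocks are large. Otherwise these two ranks have the same parity. By Lemma \ref{lem:finite}(3), we can equalize them by adding copies of $H(\Z/p^k)$ to $B$ or $B'$, provided the orthogonal of every block contains such a copy. That orthogonal contains infinitely many mutually orthogonal copies of one elementary block $D$ of exponent $p^k$. Take $x,y\in D$ with $b(x,y)=p^{-k}$. Let $\xi$ be the sum of the copies of $x$ numbered $1,\dots,2p^k$, and $\eta$ the sum of the copies of $y$ numbered $2p^k,\dots,4p^k-1$. Then $q(i\xi+j\eta)=ij/p^k$, as required.
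\end{proof}

Put $o=o(G)$. If $o$ is finite, then $o\,d=\widehat b(a_0)$ for some $a_0$, which is defined modulo $R$ and can be chosen in any large block. From now on $A$ is a block, containing $a_0$ if $o$ is finite. We put $T=A^\perp$ and fix $h\ge1$ with $p^hA=0$. Then $d_T$ has order exactly $o$.

\begin{lemma}\label{lem:approx}
Let $G\sim G'$ and let $\cT$ be a finite set of admissible tests. There is an embedding $f:A\to G'$ such that $T'=f(A)^\perp$ satisfies
\begin{enumerate}
\item[(a)] $\gamma_t(T')=\gamma_t(T)$ for all $t\in\cT$;
\item[(b)] $d_{T'}$ has order $o$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that all $t\in\cT$ converge, since for the others both sides of (a) are $\aleph_0$. Let $n\ge h$ bound their levels.

We first obtain (a). For a finite quadratic group $W$ and a test $s$ of level at most $n$, put
\[
M_s(W)=\frac1{|\Hom(A,W)|}\sum_f\mu_s\bigl(f(A)^\perp\bigr),
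\]
where $f$ runs through the embeddings $A\to W$. Fix a basis $(v_i)$ of $A$, and identify a homomorphism with the images $y_i$ of the $v_i$. Then $M_s(W)/|A_s|$ is the mean, over $(y,x)\in\Hom(A,W)\times W_s$, of $\ee(q_s(x))$ times the indicator of the conditions
\[
q(y_i)=q(v_i),\qquad b(y_i,y_j)=b(v_i,v_j),\qquad b(x_i,y_j)=0.
\]
These are equations in the cyclic group $\frac1{2p^n}\Z/\Z$. Expand their indicators in characters. This expresses $M_s(W)$ as a finite linear combination of numbers $\mu_{s'}(W)$, with $s'$ of level at most $n$. Neither the tests $s'$ nor the coefficients depend on $W$. Let $\cS$ be the finite set of all $s'$ that arise from the products $s=\prod_{t\in\cT}t^{j_t}$ with $0\le j_t\le8p^n$.

Apply Lemma \ref{lem:match} to the admissible tests in $\cS$ and to the integer $2n$. Take $B,B'$ so large that $B\ge A$ and every $t\in\cT$ is trivial on $B^\perp$ and $B'^\perp$. By \eqref{eq:order} we may assume $A\subset B$. Choose a finite subgroup $R_0\subset R$ with $r(R_0[p^k])=r(R[p^k])$ for $k\le n$, and likewise $R_0'\subset R'$. Put $W=B\perp R_0$ and $W'=B'\perp R'_0$. Then $\mu_{s'}(W)=\mu_{s'}(W')$ for all $s'\in\cS$. For admissible $s'$ this follows from Lemma \ref{lem:finite}(2), and for the others both sides are zero. Hence $M_s(W)=M_s(W')$ for all the products $s$ above.

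For an embedding $f$ in $W$, we have $f(A)^\perp=B_f\perp R_0$ with $B_f=B\cap f(A)^\perp$. The same holds in $W'$, with a block $B'_f$. All these blocks have the same ranks $\rho_k$ for $k\le2n$. By Lemma \ref{lem:finite}(2) again,
\[
\frac1{|\Hom(A,W)|}\sum_{f:A\to W}\ \prod_{t\in\cT}\gamma_t(B_f)^{j_t}
=\frac1{|\Hom(A,W')|}\sum_{f:A\to W'}\ \prod_{t\in\cT}\gamma_t(B'_f)^{j_t}.
\]
Each $\gamma_t$ takes values in a set of $8p^n+1$ elements. By Lagrange interpolation, the same tuples $(\gamma_t)_{t\in\cT}$ occur on both sides. In particular, the tuple of the inclusion $A\subset W$ occurs for some $f:A\to W'$. By \eqref{eq:compl}, this $f$ satisfies (a).

If $o=\infty$, then (b) is automatic. Suppose that $o$ is finite, and let $p^j\le p^h$ be the order of $a_0$. The same linear tests vanish on $G$ and $G'$, so $p^jo\,d_{G'}=0$. Choose $L\ge\max(h+n,2h+2)$ with $p^{L-h-1}d_{G'}=0$. Apply the first part with the linear test $(L,o,0)$ added to $\cT$. Then $o\,d$ vanishes on $T'[p^L]$. As $o(T')=o$, we have $o\,d_{T'}=\widehat b(z)$ for some $z\in T'$, with $p^jz\in R'$. By purity, after changing $z$ by an element of $R'$, we can write $z=p^Lz_1$ with $z_1\in T'$ and $p^{L+j}z_1=0$.

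Choose a homomorphism $\varphi:A\to\Z/p^h$ with $\varphi(a_0)=p^{h-j}$, and put
\[
u(a)=\varphi(a)\,p^{L+j-h}z_1,\qquad\tilde f=f+u.
\]
Each $u(a)$ is of the form $2v$, where $v$ is a multiple of $p^{L+j-h-1}z_1$. The choice of $L$ gives $b(v,v)=d(v)=0$, so $q(u(a))=0$. As $u(A)$ is orthogonal to $f(A)$, the map $\tilde f$ is an embedding. Since $u(a_0)=z$, we have $o\,d_{G'}=\widehat b(\tilde f(a_0))$, so $\tilde f$ satisfies (b). Finally $u(A)\subset p^nG'$, so $f(A)^\perp$ and $\tilde f(A)^\perp$ have the same $p^n$-torsion. By \eqref{eq:compl}, $\tilde f$ still satisfies (a) for the original set $\cT$.
\end{proof}

\begin{proof}[Proof of the Extension Lemma]
We show that a well-chosen finite set $\cT$ controls all tests. Fix $m$ satisfying \eqref{eq:m}. Let $\cC$ be the set of admissible tests $t$ for which $\gamma_t(T)$ is a root of unity. As $C$ runs through the finite nondegenerate groups killed by $p^m$, only finitely many functions $t\mapsto\gamma_t(C)$ occur. Indeed, $C$ is a sum of elementary blocks of finitely many types, and Lemma \ref{lem:finite}(1) lets us reduce each multiplicity to at most $8p^m$. Choose a finite set $\cC_0\subset\cC$ such that two of these functions which agree on $\cC_0$ agree on $\cC$.

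Let $\cT$ consist of $\cC_0$ and the admissible linear tests of level at most $m$. Take $f$ and $T'$ from Lemma \ref{lem:approx}. Conditions (1)--(3) of Theorem \ref{th:main} hold for $T$ and $T'$, and the same tests converge on them. It remains to compare the limits.

First, $T'\preceq T$ and $T\preceq T'$. The same linear tests of level at most $m$ vanish on both groups, and $d_T$, $d_{T'}$ have the same order. So \eqref{eq:m} holds for $T'$ too, and by symmetry it suffices to consider a linear test $(k,a,\varepsilon)$ with $k>m$ which vanishes on $T$. If $p^h$ divides $a$, it vanishes on $A$ as well, hence on $G$, on $G'$ and on $T'$. If not, note that $ad$ vanishes on $T[p^{m-1}]$. By \eqref{eq:m} it vanishes on $T$, and therefore on $T'$. On both groups the test then coincides with $(k,0,\varepsilon)$, and we are in the previous case.

Now let $t\in\cC$. Apply Lemma \ref{lem:approx} to $\cT\cup\{t\}$. This gives a second embedding $f_1:A\to G'$, whose complement $T''$ satisfies $\gamma_t(T'')=\gamma_t(T)$ and, as above, $T''\preceq T$. Take a large block $B'$ of $G'$, and put $X=B'\cap T'$ and $Y=B'\cap T''$. Their orthogonals in $B'$ are isomorphic to $A$ as groups. Lemma \ref{lem:exchange} gives
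\[
X\perp C_1\simeq Y\perp C_2,\qquad p^mC_i=0,\quad C_i\preceq T.
\]
For $s\in\cC_0$ we have $\gamma_s(X)=\gamma_s(T)=\gamma_s(Y)\ne0$ by \eqref{eq:compl}, so $\gamma_s(C_1)=\gamma_s(C_2)$. By the choice of $\cC_0$, it follows that $\gamma_t(C_1)=\gamma_t(C_2)$. This number is nonzero by Lemma \ref{lem:nonzero}. Hence
\[
\gamma_t(T')=\gamma_t(X)=\gamma_t(Y)=\gamma_t(T'')=\gamma_t(T).
\]
Finally, if $\gamma_t(T)=0$, then $\gamma_t$ is zero on some block of $T$. Since $T\preceq T'$, Lemma \ref{lem:nonzero} shows that $\gamma_t(T')$ is not a root of unity. So it is zero.
\end{proof}

\begin{remark}
The invariant $o$ cannot be omitted. Let $p$ be odd and $G=\bigoplus_{k\ge1}(\Z/p^k)^2$. Consider
\[
q=\sum_k\frac{x_ky_k}{p^k}+\frac{y_1}p,\qquad q'=\sum_k\frac{x_ky_k}{p^k}+\sum_k\frac{y_k}p.
\]
Their restrictions to the first $N$ summands are isomorphic: substitute $y_1+\dots+y_N$ for $y_1$ and change the $x_k$ dually. Both vanish on the $p^n$-torsion of the summands with $k\ge2n$. So all tests converge, with the same limits. But $o=1$ for $q$ and $o=p$ for $q'$.
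\end{remark}

\section{Removing the finiteness condition}\label{sec:criterion}

In this section $G$ is any quadratic group, not necessarily primary or pure. Put
\[
V=G[2],\qquad K=V^\perp\supset2G+R,\qquad V_F=V\cap F^\perp,
\]
where $F$ always denotes a finite subgroup. The pairing $b$ puts the finite groups $V/V_F$ and $F/(F\cap K)$ in perfect duality. In particular $V_F^\perp=F+K$. For $\alpha\in V$ we have $2q(\alpha)=b(\alpha,\alpha)$, so $q(V)\subset\frac14\Z/\Z$.

Let $D=\bigcap_Fq(V_F)$. Call $F$ \emph{good} for $q$ if $q(V_F)=D$. Good subgroups exist, and a finite subgroup containing a good one is good. The set $D$ is a subgroup, since two of its elements are attained in any $V_F$ by orthogonal vectors. Its order, $1$, $2$ or $4$, is the \emph{type} of $q$.

Suppose that $q$ has type $1$. Then $q$ vanishes on some $V_F$. Adding to $F$ representatives of $V/V_F$, we may assume that $V_F\subset K$. So for $w\in G$, the function $\alpha\mapsto\ee(q(w+\alpha))$ factors through a finite quotient of $V$, and has a mean. As in Lemma \ref{lem:finite}, the mean is nonzero if and only if $q(\alpha)+b(w,\alpha)=0$ for all $\alpha\in V\cap K$. Such $w$ exist, by the duality above. If $q$ has type $2$, the homomorphism $\alpha\mapsto b(\alpha,\alpha)$ on $V$ vanishes on some $V_F$, so it equals $b(w,-)$ for some $w\in G$.

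\begin{definition}
If $q$ has type $1$, a \emph{base point} is an element $w$ such that the mean of $\ee(q)$ over $w+V$ is nonzero, and $\sigma_q(w)$ is this mean. If $q$ has type $2$ and $q(V\cap R)=0$, a \emph{base point} is an element $w$ with $b(w,\alpha)=b(\alpha,\alpha)$ for all $\alpha\in V$, and $\sigma_q(w)=\ee(q(w))$. In the remaining cases there is no base point.
\end{definition}

The type is $4$ exactly when $b(\alpha,\alpha)$ vanishes on no $V_F$. It is $1$ exactly when $q$ vanishes on some $V_F\subset K$. Hence the type and the base points depend only on $b$ and $q|_K$.

\begin{theorem}\label{th:criterion}
Let $q$ and $q'$ be quadratic functions on torsion abelian groups $G$ and $G'$. Assume that $G$, or merely $G/G[2]^\perp$, is countable. Then $q$ and $q'$ are isomorphic if and only if there is a group isomorphism $\psi:G\to G'$ such that
\begin{enumerate}
\item $\psi^*b'=b$;
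\item $\psi^*q'=q$ on $G[2]^\perp$;
\item if $q$ has base points, then $\sigma_{q'}(\psi w)=\sigma_q(w)$ for one base point $w$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are necessary. For the converse, identify $G'$ with $G$ through $\psi$. Then $\chi=q'-q$ is a homomorphism which vanishes on $K$, so its values lie in $\{0,\frac12\}$. Suppose that $q(\alpha)=\frac12$ for some $\alpha\in V\cap R$. Adding $\alpha$ to every $x$ with $\chi(x)\ne0$ then defines an involution carrying $q$ to $q'$. So we may assume that $q(V\cap R)=0$.

We use the transvections of \cite[Lemma 4.3]{DM}. For $\alpha\in V$ with $q(\alpha)=0$, put $\tau_\alpha(x)=x+\alpha$ if $b(\alpha,x)\ne0$, and $\tau_\alpha(x)=x$ otherwise. This is an involutive automorphism of $(G,b)$ which fixes $K$ pointwise, and $q\circ\tau_\alpha=q+\widehat b(\alpha)$.

Call $(g,F)$ a \emph{partial solution} if $g$ is an automorphism of $(G,b)$ fixing $K$ pointwise, $F$ is good for $q'$, $gF$ is good for $q$, and $q\circ g=q'$ on $F$. One exists. In type $4$ take $(\mathrm{id},0)$, and in type $2$ take $(\mathrm{id},\langle w\rangle)$. In type $1$, choose $F$ good for $q$ and $q'$, with $w\in F$ and $V\subset F+K$. Choose $\alpha\in V$ with $\widehat b(\alpha)=\chi$ on $F$, hence on $F+K$. On $w+V$ we have $q'(x)=q(x+\alpha)-q(\alpha)$, so $\sigma_{q'}(w)=\ee(-q(\alpha))\sigma_q(w)$. By (3), $q(\alpha)=0$. Since $\tau_\alpha F+K=F+K$, the pair $(\tau_\alpha,F)$ is a partial solution.

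Let $(g,F)$ be a partial solution and let $x\in G$. We construct a partial solution $(g_1,F+\langle x\rangle)$ with $g_1=g$ on $F$. The homomorphism $q\circ g-q'$ vanishes on $F+K$. If it vanishes at $x$, take $g_1=g$. Otherwise its value there is $\frac12$, and $gx\notin gF+K$. So there is $\alpha_0\in V_{gF}$ with $b(\alpha_0,gx)\ne0$. As $gF$ is good, $-q(\alpha_0)\in D$. Hence there is $\alpha_1\in V$, orthogonal to $gF$, $gx$ and $\alpha_0$, with $q(\alpha_1)=-q(\alpha_0)$. Take $g_1=\tau_{\alpha_0+\alpha_1}\circ g$.

Exchanging $q$ and $q'$, we can in the same way bring any element into $gF$. Alternate the two steps along an enumeration of $G/K$. The restrictions of $g$ to $F+K$ are compatible, and both their domains and their images exhaust $G$. Their union is the required isomorphism.
\end{proof}

\begin{remark}
Theorem \ref{th:criterion} contains \cite[Theorem 4.1 and Corollary 4.6]{DM}. Under the finiteness condition, $G=R\perp A$ for a block $A$, and $K=2G+R$. Given (1), formula \eqref{eq:basic} shows that (2) says exactly that $\psi$ preserves $d$ and $r$. Then $\psi^*q'=q+\widehat b(\alpha)$ with $\alpha\in A[2]$, and the equality of Gauss sums in \cite{DM} says that $q(\alpha)=0$. If $q(V\cap R)=0$, the type is $1$ and this is condition (3). Otherwise (3) is empty.
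\end{remark}

\begin{example}
In general $d$ and $r$ cannot replace $q|_K$, even on finite groups. On $\Z/2\oplus\Z/4$, the functions $xy/2$ and $(xy+x)/2$ have the same pairing, the same nonzero Gauss sum, and $d=r=0$. Only the first vanishes on $G[2]$, so they are not isomorphic.
\end{example}

\section{Limits of the classification}\label{sec:limits}

A class of countable structures is \emph{Borel complete} if the isomorphism relation on countable graphs reduces to its isomorphism relation by a Borel map \cite{FS}. No countable family of real-valued Borel invariants can classify such a class. We use the following theorem of Laskowski and Ulrich \cite{LU}: over any nonzero countable ring, the class of countable modules with four distinguished submodules is Borel complete.

\begin{theorem}\label{th:borel}
For each prime $p$, there is a countable $p$-group $G$ of bounded exponent such that the class of nondegenerate homogeneous quadratic functions on $G$ is Borel complete.
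\end{theorem}

\begin{proof}
Let $X$ be free of countably infinite rank over $\Z/p^4$. For $0\le i\le4$, put $n_i=9+4i$. Let $Y_i$ be the orthogonal sum of countably many copies of a fixed nondegenerate homogeneous form on $\Z/p^{n_i}$, with generators $y_{i,k}$. Put $Y=Y_0\perp\dots\perp Y_4$ and $G=X\oplus Y$.

Let $E$ be an $\F_p$-space of countably infinite dimension, with subspaces $U_0,\dots,U_3$. Identify $E$ with $X/pX$. Put $S_i=\{p^ix:[x]\in U_i\}$ for $i\le3$, and $S_4=0$; these subgroups of $X$ decrease. In the compact metrizable group $(X/S_i)^*$, choose a sequence $(\varphi_{i,k})_k$ which visits every nonempty open set infinitely often. Define a pairing of $X$ with $Y$ by $\langle x,y_{i,k}\rangle=\varphi_{i,k}(x)$, and put
\[
q(x+y)=q_Y(y)+\langle x,y\rangle.
\]
This function is homogeneous. The choices can be made in a Borel way. Use the enumeration of $E$ to select a basis. Then list, each infinitely often, the characters of the finite subgroups of $X/S_i$, and extend each one generator by generator, always taking the least possible value.

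If $x+y$ is orthogonal to $Y_i$, then $\varphi_{i,k}(x)=0$ for almost all $k$, so $x\in S_i$. The case $i=4$ shows that $q$ is nondegenerate. Conversely, $S_i$ is orthogonal to $G[p^{n_i}]$: it is orthogonal to $X$ and to $Y_j$ for $j\le i$, while $Y_j[p^{n_i}]\subset p^4Y_j$ for $j>i$. Hence $E=G[p^4]/(G[p^4]\cap pG)$, and $U_i$ is the image in $E$ of
\[
\{g\in G[p^4]:\ p^ig\in G[p^{n_i}]^\perp\}.
\]
So $q$ determines $(E;U_0,\dots,U_3)$ up to isomorphism.

Automorphisms of $X/pX$ lift to $X$. It therefore remains to show that two choices $\varphi,\varphi'$ of sequences give isomorphic functions $q,q'$. We use von Neumann's rearrangement argument \cite{vN}. Fix $i$ and an invariant metric. At step $s$, take the first unmatched term of one sequence, alternating between the two, and match it with an unmatched term of the other at distance less than $1/s$. After the resulting permutation of the $y_{i,k}$, we have $\varphi'_{i,k}-\varphi_{i,k}\to0$. Thus, for each $x$, almost all the differences $\varphi'_{i,k}(x)-\varphi_{i,k}(x)$ vanish. So there is a homomorphism $u:X\to Y[p^4]$ with
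\[
b(ux,y_{i,k})=\varphi'_{i,k}(x)-\varphi_{i,k}(x).
\]
Since $n_i\ge9$, both $q_Y$ and $\langle X,-\rangle$ vanish on $Y[p^4]$. Therefore $q(x+ux+y)=q'(x+y)$.
\end{proof}

\begin{proposition}\label{prop:continuum}
On an elementary abelian $2$-group of cardinality $2^{\aleph_0}$, there are two nonisomorphic, pure, nondegenerate, homogeneous quadratic functions which satisfy conditions (1)--(4) of Theorem \ref{th:main} and conditions (1)--(3) of Theorem \ref{th:criterion}.
\end{proposition}

\begin{proof}
Let $E$ be an $\F_2$-space of countably infinite dimension, and let $\chi$ be a discontinuous character of the compact group $E^*$. On $G=E\oplus E^*$, put $q(x,\varphi)=\varphi(x)$ and $q'(x,\varphi)=\varphi(x)+\chi(\varphi)$. These functions are pure and homogeneous, and have the same nondegenerate alternating pairing. They have type $2$, with $K=0$ and base point $0$. So the identity satisfies the conditions of Theorem \ref{th:criterion}.

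For either function and any finite set $S$, the blocks of $S^\perp$ have unbounded dimension. Up to isomorphism, they are therefore all the finite nondegenerate quadratic spaces over $\F_2$. On the other hand $E^\perp=E$ has no nonzero block. So $\gamma_t(G)$ is $1$ or $\aleph_0$, and is the same for $q$ and $q'$. The other conditions of Theorem \ref{th:main} are clear.

Suppose that $q\simeq q'$. The image of $E^*$ is then a subgroup $L=L^\perp$ of countable index with $q'(L)=0$. The subgroup $L\cap E^*$ is the annihilator of the projection of $L$ to $E$, so it is closed in $E^*$. It has countable index, so it is open by Baire's theorem. But $\chi$ vanishes on it, which contradicts the discontinuity of $\chi$.
\end{proof}

\end{document}
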